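\documentclass{amsart}
\usepackage[left=1.3in,top=1.0in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\numberwithin{equation}{section}

\begin{document}

\title{Regions of the Golomb fan and of symmetric arrangements}
\author{Claude}
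\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo and Liu proposed to extend generalized permutohedra by means of the arrangement of hyperplanes $x_i+x_j=x_k+x_l$ in $\RR^n$, and asked how many regions it has. We show that the number is $(cn^3)^n e^{O(\log^2 n)}$ for an explicit constant $c\approx 0.3323$. We also find, up to quasi-polynomial factors, all face numbers of the associated zonotope and the number of Freiman isomorphism classes of $n$-element sets of integers.

The count of regions is a case of a general law. Take finitely many real linear equations, the longest of which involves $k\ge3$ variables, and substitute variables from $x_1,\dots,x_n$ in all possible ways. We determine the number of regions of the resulting arrangement up to a factor $e^{o(n)}$. The answer depends only on $k$ and on the number of hyperplanes, and not otherwise on the coefficients. This fails for $k=2$.
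\end{abstract}

\maketitle

\section{Introduction}

An \emph{arrangement} $\cA$ is a finite set of affine hyperplanes in $\RR^n$. It divides $\RR^n$ into relatively open polyhedra, called \emph{faces}. The faces of dimension $n$ are the \emph{regions}, and we write $r(\cA)$ for their number. A \emph{flat} is a nonempty intersection of members of $\cA$. If all the hyperplanes contain the origin, the closed faces form the normal fan of a zonotope, and a polytope is a \emph{deformation} of this zonotope if its normal fan is a coarsening of this fan. The face numbers of $\cA$ are then the largest face numbers that a deformation can have.

The basic example is the Braid arrangement $x_i=x_j$. It has $n!$ regions, and the corresponding deformations are the generalized permutohedra \cite{post}. Many other arrangements whose equations involve two variables can be counted exactly \cite{stanley}. This paper is about equations in three or more variables. We first describe the case that motivates us, and then the general result.

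\subsection*{The Golomb fan}
Castillo and Liu \cite{CL} looked for an extension of generalized permutohedra that allows the edge directions $\ee_i+\ee_j-\ee_k-\ee_l$. They constructed one from the nested Braid fan, which has $n!\,(n-1)!$ maximal cones. They also pointed out that the direct approach is to use the arrangement $\cG_n$ of all hyperplanes
\[
x_i+x_j=x_k+x_l,\qquad i,j,k,l\in[n]=\{1,\dots,n\},
\]
where indices may repeat. They asked for the number of its regions, and for a combinatorial interpretation of them \cite[Section 6, Question (5)]{CL}. We call the fan of $\cG_n$ the \emph{Golomb fan}, and denote its zonotope by $Z_n$. This polytope has dimension $n-1$.

The name comes from additive combinatorics. Beck, Bogart and Pham \cite{BBP} identified the regions in the chamber $x_1<\dots<x_n$ with the combinatorial types of Golomb rulers with $n$ marks; see \cite{BC} for extensions. The flats of $\cG_n$ have been studied as well. Two finite sets of integers are \emph{Freiman isomorphic} if some bijection between them preserves the relation $u+v=w+z$ in both directions. Answering a question of Freiman, Konyagin and Lev \cite{KL} proved that the $n$-element sets fall into $n^{(2+o(1))n}$ classes.

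Elementary arguments, namely adding one variable at a time and comparing with a generic arrangement, show that all limit points of $r(\cG_n)^{1/n}/n^3$ lie between $1/(2e^3)\approx0.025$ and $e/8\approx0.340$. (For bounds on the related arrangement $x_i+y_j=x_k+y_l$, see \cite{ABBGKM}.) We are not aware of an earlier proof that this sequence converges. Our first result gives its limit, with a small error term.

\begin{theorem}\label{thm:golomb}
Let $c=\gamma_4/2\approx0.3323$, where $\gamma_4$ is defined in \eqref{equ:constants} below. Then
\[
r(\cG_n)=(cn^3)^n\,e^{O(\log^2n)}.
\]
Moreover, uniformly for $0\le t\le n-2$, the number of $t$-dimensional faces of $Z_n$ is
\[
\binom nt\,(cn^3)^n\,e^{O(\log^3n)}.
\]
\end{theorem}

The case $t=n-2$ counts the inequalities that describe a general polytope of the new family. For generalized permutohedra the corresponding number is $2^n-2$.

\begin{theorem}\label{thm:freiman}
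The number of Freiman isomorphism classes of $n$-element sets of integers is $(ec\,n^2)^n e^{O(\log^2n)}$, where $ec\approx0.9032$. The same estimate holds if the isomorphisms are required to be increasing.
\end{theorem}

\subsection*{Symmetric arrangements}
Our method uses very little about the equations of $\cG_n$.

\begin{definition}\label{defn:sym}
Fix a finite list of equations $c_1x_1+\dots+c_jx_j=c_0$ with $j\ge1$ and real coefficients, where $c_1,\dots,c_j\ne0$. Let $k$ be the largest $j$ in the list. Let $\cA_n$ consist of the hyperplanes in $\RR^n$ obtained by replacing $x_1,\dots,x_j$ by distinct variables among $x_1,\dots,x_n$ in all possible ways. We call $(\cA_n)$ a \emph{symmetric family of width $k$}.

The \emph{support} of a hyperplane is the set of indices of the variables in its equation. A hyperplane is \emph{long} if its support has $k$ elements. We let $\mu$ be the number of hyperplanes with support $[k]$. The family is \emph{odd} if $c_1,\dots,c_k$ are odd integers in every listed equation with $j=k$.
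\end{definition}

\begin{example}
The list $x_1-x_2=0$, $x_1+x_2-2x_3=0$, $x_1+x_2-x_3-x_4=0$ gives $\cG_n$. This family is odd, with $k=4$ and $\mu=3$. The $k$-SUM family $x_1+\dots+x_k=0$ is odd with $\mu=1$. The family $x_1+x_2-2x_3=0$ of three-term progressions has $k=\mu=3$, and is not odd.
\end{example}

For $k\ge3$ we define three constants by
\begin{equation}\label{equ:constants}
\tau_k=\min_{\lambda>0}\frac{e^\lambda-1-\lambda}{\lambda^k},\qquad
\beta_k(1-\beta_k)^{k-2}=\frac1{k^{k-1}\tau_k},\qquad
\gamma_k=\frac{e^{-(k-1)(1-\beta_k)}}{\beta_k},
\end{equation}
where $\beta_k$ is the smallest positive solution. For instance,
\[
(\tau_3,\beta_3,\gamma_3)\approx(0.5469,\,0.2836,\,0.8414),\qquad
(\tau_4,\beta_4,\gamma_4)\approx(0.1905,\,0.1016,\,0.6646).
\]

\begin{theorem}\label{thm:main}
For every symmetric family of width $k\ge3$,
\[
r(\cA_n)=\left(\gamma_k\,\frac{\mu\,n^{k-1}}{(k-1)!}\right)^{n}e^{o(n)}.
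\]
If the family is odd, then $o(n)$ can be replaced by $O(\log^2n)$.
\end{theorem}

There is no such law in width $2$. The families $x_1-x_2=0$ and $x_1+x_2=0$ both have $\mu=1$, but the first has $n!$ regions and the second has $\Theta(n!/(\log2)^n)$ regions \cite{stanley}.

We do not obtain an exact formula or a bijective model for the regions, so the second half of the question of Castillo and Liu remains open. We do obtain an approximate model. Up to the error in Theorem \ref{thm:main}, the number $n!\,r(\cA_n)$ counts sequences of $n$ long hyperplanes whose supports have distinct representatives (Remark \ref{rem:model}).

The upper bound comes from counting these sequences. For the lower bound we count flats cut out by randomly chosen hyperplanes, as Zuev \cite{zuev} did for threshold functions. In our setting $n$ random normals are almost never independent, so we choose them in two parts, a core and an acyclic remainder. This decomposition is familiar from the theory of random linear systems \cite{DM}. From that theory we quote the fact that a nearly square random core has independent rows \cite{PS,ACGM}. The main remaining difficulty is that many independent sets can define the same flat. We show that, for $k\ge3$, removing a few hyperplanes from our sets eliminates this overcounting.

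\subsection*{Organization of the paper}
In \S\ref{sec:prel} we compare regions with independent sets and closed sets, and fix notation. In \S\ref{sec:upper} we prove the upper bound of Theorem \ref{thm:main}, and in \S\ref{sec:lower} the lower bound. In \S\ref{sec:golomb} we return to the Golomb fan and prove Theorems \ref{thm:golomb} and \ref{thm:freiman}. Some questions are listed in \S\ref{sec:questions}. The calculus behind the constants is in Appendix \ref{apd:constants}.

\section{Regions, independent sets and closed sets}\label{sec:prel}

The purpose of this section is to reduce Theorem \ref{thm:main} to two counting problems about sets of hyperplanes. We refer to \cite{stanley} for background.

\begin{setup}\label{setup:main}
We fix a symmetric family of width $k\ge3$, and write $\ell=k-1$, $\tau=\tau_k$, $\beta=\beta_k$, $\gamma=\gamma_k$. Each $i\in[n]$ lies in the support of $\Delta_n=\mu\binom{n-1}{\ell}$ long hyperplanes of $\cA_n$. We put
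\[
\delta_n=\frac{\mu n^\ell}{\ell!},\qquad \Lambda_n=(\gamma\delta_n)^n,
\]
so that $\Delta_n=\delta_n(1+O(1/n))$. Implicit constants, and constants called $C,C',C_1,\dots$, depend only on the family. In asymptotic statements $n$ is large.
\end{setup}

\begin{definition}
A set $I$ of hyperplanes of an arrangement is \emph{independent} if their normals are linearly independent. In that case $\bigcap I$ is a flat of codimension $|I|$. An independent set $I$ is \emph{closed} if no hyperplane of the arrangement outside $I$ contains $\bigcap I$.
\end{definition}

Different closed sets define different flats. Part (a) of the next lemma follows from Zaslavsky's theorem \cite{zaslavsky}, and part (b) is due to Fukuda, Saito and Tamura \cite{FST}. We include the short proof.

\begin{lemma}\label{lem:basic}
Let $\cA$ be an arrangement in $\RR^n$ with $f_j(\cA)$ faces of dimension $j$.
\begin{enumerate}[label=(\alph*)]
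\item $r(\cA)$ is at most the number of independent subsets of $\cA$.
\item $f_j(\cA)\le\binom nj r(\cA)$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims hold for the empty arrangement, and we use induction on $|\cA|$. Choose $H\in\cA$, let $\cA'=\cA\setminus\{H\}$, and let $\cA''$ be the arrangement that $\cA'$ induces on $H$. Then $r(\cA)=r(\cA')+r(\cA'')$. Independent subsets of $\cA''$ lift injectively to independent subsets of $\cA$ containing $H$, which gives (a).

A $j$-face of $\cA$ is a $j$-face of $\cA''$, or a $j$-face of $\cA'$, or one of the two halves of a $j$-face of $\cA'$ that is cut by $H$. Each cut is a $(j-1)$-face of $\cA''$. Hence $f_j(\cA)\le f_j(\cA')+f_j(\cA'')+f_{j-1}(\cA'')$, and (b) follows from Pascal's identity.
\end{proof}

\begin{proposition}\label{prop:fromclosed}
Let $1\le g\le n$. If $\cA_n$ has at least $K$ closed sets of size $n-g$, then
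\[
r(\cA_n)\ \ge\ K\,g^{\ell g}\,e^{-O(g)}\binom ng^{-1}.
\]
\end{proposition}

\begin{proof}
We first bound $r(\cA_g)$. Solving the long equations of $\cA_i$ that involve $x_i$ for this variable gives $\Delta_i$ different affine functions on $\RR^{i-1}$. Every region of $\cA_{i-1}$ contains a point $\xx$ at which they take different values, and the line $\{\xx\}\times\RR$ meets at least $1+\Delta_i$ regions of $\cA_i$. Therefore
\[
r(\cA_g)\ge\prod_{i=1}^g(1+\Delta_i)\ge g^{\ell g}e^{-O(g)}.
\]
A flat of dimension $g$ projects isomorphically onto some $g$ of the coordinates. The hyperplanes supported on these coordinates cut it into $r(\cA_g)$ pieces. So $f_g(\cA_n)\ge K\,r(\cA_g)$, and we apply Lemma \ref{lem:basic}(b).
\end{proof}

The same quantity will appear in the upper and in the lower bound.

\begin{notation}
Let $f(z)=e^z-1-z$. For $0\le a\le n$ and $0\le y\le1$, let
\begin{align*}
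Q(a)&=\binom na\frac{(ka)!}{a!}\left(\frac{\tau}{kn^\ell}\right)^a,\\
\varphi(y)&=(1-y)\log(k^\ell\tau)+(\ell-1)(1-y)\log(1-y)-y\log y-\ell(1-y).
\end{align*}
\end{notation}

Stirling's formula gives, uniformly in $a$,
\begin{equation}\label{equ:stirling}
\log Q(a)=n\,\varphi(b/n)+O(\log n),\qquad\text{where } b=n-a.
\end{equation}
The following lemma is proved in Appendix \ref{apd:constants}.

\begin{lemma}\label{lem:constants}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The minimum defining $\tau$ is attained at the unique $\lambda_k>0$ with $\lambda_kf'(\lambda_k)=kf(\lambda_k)$. We have $\lambda_k>\ell$ and $e^{\lambda_k}\le2f(\lambda_k)$.
\item The number $\beta$ exists, and $\ell\beta<4/5$.
\item The maximum of $\varphi$ on $[0,1/\ell]$ is $\varphi(\beta)=\log\gamma$, and $\varphi'(1/\ell)<0$.
\end{enumerate}
\end{lemma}

\section{Distinct representatives and the upper bound}\label{sec:upper}

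The goal of this section is the following estimate.

\begin{theorem}\label{thm:upper}
For $0\le j\le n$, the arrangement $\cA_n$ has at most $n^{O(1)}(n/\Delta_n)^j\Lambda_n$ independent sets of size $n-j$. Consequently $r(\cA_n)\le n^{O(1)}\Lambda_n$.
\end{theorem}

\begin{definition}
A sequence of hyperplanes, possibly with repetitions, is \emph{matchable} if their supports have a system of distinct representatives. Let $M_t$ be the number of matchable sequences of $t$ long hyperplanes of $\cA_n$.
\end{definition}

\begin{lemma}\label{lem:matchable}
There are $O\big((n/\Delta_n)^jM_n/n!\big)$ independent sets of size $n-j$.
\end{lemma}

\begin{proof}
Let $t=n-j$. A matrix with independent rows has a nonzero maximal minor, so every ordering of an independent set is matchable.

Give each hyperplane mass $1$. Let each hyperplane that is not long divide its mass equally among the long hyperplanes whose supports contain its own. There are at least $n-\ell$ of these. Only $O(1)$ hyperplanes are supported inside a given $k$-set, so each long hyperplane ends with mass $1+O(1/n)$. Enlarging supports preserves matchability. Hence the number of all matchable sequences of length $t$ is at most $(1+O(1/n))^tM_t=O(M_t)$.

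A matchable sequence of length less than $n$ leaves some index unused as a representative. We may append any of the $\Delta_n$ long hyperplanes containing this index. Thus $M_t\le\Delta_n^{-j}M_n$. Finally, $1/t!\le n^j/n!$.
\end{proof}

\subsection*{Acyclic maps}
Let $[n]=A\sqcup B$, with $|A|=a$ and $|B|=b$. A map $B\to[n]^\ell$ defines a directed graph on $[n]$, with an arc from each $v\in B$ to each entry of its image. Let $D(a,b)$ be the number of maps for which this graph has no directed cycle, where loops count as cycles. Such maps are the acyclic automata counted by Liskovets \cite{liskovets}, and they are known to be related to generalized parking functions \cite{priez}. We use this relation in the form of a volume estimate.

\begin{lemma}\label{lem:acyclic}
For all $a+b=n$ we have $Q(a)\,D(a,b)\,n^{-\ell b}\le n^{O(1)}\gamma^n$.
\end{lemma}

\begin{proof}
If $b\le n/\ell$, this follows from $D(a,b)\le n^{\ell b}$, equation \eqref{equ:stirling} and Lemma \ref{lem:constants}(c). Also $D(0,n)=0$. So we assume $a\ge1$ and $b>n/\ell$. The latter means that $b>t_0:=a/(\ell-1)$.

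An acyclic map determines an ordered set partition $(B_1,B_2,\dots)$ of $B$, in which $B_i$ consists of the elements, not in an earlier block, all of whose arcs end in $A\cup B_1\cup\dots\cup B_{i-1}$. Put $n_{-1}=0$ and $n_i=a+|B_1|+\dots+|B_i|$ for $i\ge0$. The number of maps with a given partition is $\prod_i(n_{i-1}^\ell-n_{i-2}^\ell)^{|B_i|}$. This is the volume of the box
\[
\{z\in\RR^B\ :\ n_{i-2}^\ell<z_v\le n_{i-1}^\ell\ \text{ for all $i$ and all } v\in B_i\}.
\]
A point of such a box determines $B_1,B_2,\dots$ in turn, so the boxes are disjoint. Its $t$-th smallest coordinate is at most $(a+t)^\ell$. Hence $D(a,b)\le b!\operatorname{vol}(P)$, where
\[
P=\{z\in\RR^b\ :\ 0\le z_1\le\dots\le z_b,\quad z_t\le(a+t)^\ell\ \text{ for all } t\}.
\]

Let $G$ be the convex function on $[0,b]$ with $G(0)=0$ and $G'(t)=\ell\,(a+\max(t,t_0))^{\ell-1}$. Since $\ell t_0=a+t_0$, we have $G(t)=(a+t)^\ell$ for $t\ge t_0$. Put $w_t=1/G'(t-1)$ for $1\le t\le b$, and $w_{b+1}=0$. Then $w_t\ge w_{t+1}$, with equality unless $t>t_0$. For $z\in P$, with $z_0=0$, summation by parts gives
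\begin{align*}
\sum_{t=1}^bw_t(z_t-z_{t-1})&=\sum_{t=1}^b(w_t-w_{t+1})z_t\le\sum_{t=1}^b(w_t-w_{t+1})G(t)\\
&=\sum_{t=1}^b\frac{G(t)-G(t-1)}{G'(t-1)}\le\sum_{t=1}^b\Big(1+\frac1t\Big)^{\ell-1}=:W.
\end{align*}
Here $W=b+O(\log n)$. We integrate $\exp\big(W-\sum_tw_t(z_t-z_{t-1})\big)$ over $0\le z_1\le\dots\le z_b$ and obtain
\[
\operatorname{vol}(P)\le e^W\prod_{t=1}^bG'(t-1)\le e^W\exp\int_0^b\log G'(t)\,dt.
\]
The integral equals $b\log\ell+(\ell-1)\big(n\log n-a\log\frac{\ell a}{\ell-1}\big)+n-\ell b$. Since $b!\,e^W\le n^{O(1)}b^b$, we conclude that $D(a,b)\,n^{-\ell b}\le n^{O(1)}e^{n\psi(b/n)}$, where
\[
\psi(y)=y\log(\ell y)-(\ell-1)(1-y)\log\frac{\ell(1-y)}{\ell-1}+1-\ell y.
\]
The nonlinear terms of $\varphi$ and $\psi$ cancel, and $\psi(1/\ell)=\psi'(1/\ell)=0$. So $\varphi+\psi$ is the tangent line of $\varphi$ at $1/\ell$. By Lemma \ref{lem:constants}(c), it is at most $\log\gamma$ on $[1/\ell,1]$. The lemma now follows from \eqref{equ:stirling}.
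\end{proof}

\begin{proposition}\label{prop:Mn}
We have $M_n/n!\le n^{O(1)}\Lambda_n$.
\end{proposition}

\begin{proof}
Listing each support in some order gives an $n\times k$ array with entries in $[n]$. Thus $M_n=(\mu/k!)^nN$, where $N$ counts the arrays whose rows have no repeated entry and have distinct representatives.

Given such an array, repeat the following step as long as possible: choose an index that occurs in exactly one remaining row, call it the \emph{head} of this row, and delete both. Every index represents some row, so a head must represent its own row. Hence at each stage the remaining indices are exactly the representatives of the remaining rows. We end with a set $A$ of $a$ indices and with $a$ rows, which have all their entries in $A$ and contain each element of $A$ at least twice. For given $A$, the number of ways to fill these rows is at most
\[
(ka)!\,[z^{ka}]f(z)^a\le(ka)!\,f(\lambda_k)^a\lambda_k^{-ka}=(ka)!\,\tau^a.
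\]
For the other $b=n-a$ rows, there are $b!\,k^b$ ways to assign and place the heads. The other entries of a deleted row lie in $A$ or are heads deleted later, so they form an acyclic map. Therefore
\[
N\le\sum_{a+b=n}\binom na^2(ka)!\,\tau^a\,b!\,k^b\,D(a,b).
\]
This rearranges to $M_n/n!\le\delta_n^n\sum_{a+b=n}Q(a)D(a,b)n^{-\ell b}$, and we apply Lemma \ref{lem:acyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The first claim combines Lemma \ref{lem:matchable} with Proposition \ref{prop:Mn}. Since $n/\Delta_n\to0$, the second follows by summing over $j$ and using Lemma \ref{lem:basic}(a).
\end{proof}

\section{Cores and the lower bound}\label{sec:lower}

The main contribution to the upper bound comes from $b\approx\beta n$. In this section we build independent sets of that shape, and then turn them into closed sets.

\subsection*{Independent cores}

\begin{definition}
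Let $A$ be a set of $a$ indices. An \emph{$(a,s)$-core} on $A$ is a sequence of $s$ long hyperplanes with supports in $A$, such that each element of $A$ lies in at least two of the $s$ supports. The pair $(a,s)$ is \emph{good} if $(a,s)$-cores on $A$ exist and at least half of them have $s$ linearly independent normals.
\end{definition}

We need two results on random linear systems. The first is due to Pittel and Sorkin.

\begin{theorem}[\cite{PS}]\label{thm:PS}
Fix $k\ge3$. Let $X$ be uniformly random among the $s\times a$ matrices over $\FF_2$ with $k$ ones in each row and at least two ones in each column. Let $\yy\in\FF_2^s$ be uniform and independent of $X$. If $a-s\to\infty$ and $s/a\to1$, then $X\xx=\yy$ is solvable with probability tending to $1$.
\end{theorem}

The \emph{core} of a matrix consists of the largest set of rows in which no column has exactly one nonzero entry, together with the columns in which these rows have nonzero entries. Part (a) below is due to Ayre, Coja-Oghlan, Gao and M\"uller, who proved that the threshold for solvability is $d=\lambda_k(1-e^{-\lambda_k})^{1-k}$ over every finite field. Part (b) is due to Molloy.

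\begin{theorem}[\cite{ACGM,molloy}]\label{thm:ACGM}
Fix $k\ge3$, a finite field $\FF_q$, and a permutation-invariant distribution on $(\FF_q\setminus\{0\})^k$. Fix $\lambda<\lambda_k$ sufficiently close to $\lambda_k$, and put $d=\lambda(1-e^{-\lambda})^{1-k}$. Let $X$ have $N$ columns and a Poisson number of rows with mean $dN/k$. The rows are drawn independently, each with a uniformly random support of size $k$ and with nonzero entries from the given distribution. As $N\to\infty$, the following hold with probability tending to $1$.
\begin{enumerate}[label=(\alph*)]
\item The system $X\xx=\yy$ is solvable, where $\yy$ is uniformly random.
\item The core of $X$ has $e^{-\lambda}f(\lambda)N+o(N)$ columns and $e^{-\lambda}\lambda f'(\lambda)N/k+o(N)$ rows.
\end{enumerate}
\end{theorem}

If the rows of $X$ are linearly dependent, a random right-hand side gives a solvable system with probability at most $1/2$. So in both theorems the rows are linearly independent with probability tending to $1$.

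\begin{corollary}\label{cor:good}
Let $h=\epsilon n$ for a fixed $\epsilon>0$, or let the family be odd and $h=\log n$. For large $n$ there is a good pair $(a,s)$ with
\begin{equation}\label{equ:range}
|a-(1-\beta)n|\le h\qquad\text{and}\qquad0\le a-s\le h.
\end{equation}
\end{corollary}

\begin{proof}
In the odd case take $a=\lfloor(1-\beta)n\rfloor$ and $s=a-\lfloor\log n\rfloor$. Modulo $2$, the normals of a uniformly random core form the matrix of Theorem \ref{thm:PS}. Independence modulo $2$ implies independence over $\RR$.

In general, let $R\subset\RR$ be the ring generated by the coefficients $c_1,\dots,c_k$ of the listed long equations and by their inverses. As $R$ is finitely generated, its quotient by a maximal ideal is a finite field $\FF_q$, and the coefficients stay nonzero there. Choose a long hyperplane of $\cA_N$ uniformly, and then choose uniformly one of the equations that Definition \ref{defn:sym} provides for it. Reducing its normal gives a random row as in Theorem \ref{thm:ACGM}. A minor that is nonzero in $\FF_q$ is nonzero in $\RR$.

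Choose $\lambda$ so close to $\lambda_k$ that $\lambda f'(\lambda)/(kf(\lambda))>1-\epsilon/2$, and let $N=\lfloor(1-\beta)ne^{\lambda}/f(\lambda)\rfloor$. With probability tending to $1$, the hyperplanes of the core have independent normals, and the size $(a,s)$ of the core satisfies \eqref{equ:range}. Given the columns of the core and the positions of its rows, these hyperplanes form a uniformly random $(a,s)$-core. Indeed, replacing them by any other $(a,s)$-core on the same columns changes neither the columns nor the positions. Hence some pair satisfying \eqref{equ:range} is good.
\end{proof}

\begin{setup}\label{setup:lower}
Let $\log n\le h\le\epsilon_0n$, where $\epsilon_0>0$ is sufficiently small in terms of the family. Let $(a,s)$ be a good pair satisfying \eqref{equ:range}, and put $u=a-s$ and $b=n-a$.
\end{setup}

Since $h\ge\log n$, polynomial factors can be absorbed into $e^{O(h)}$.

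\begin{lemma}\label{lem:cores}
Assume Setup \ref{setup:lower}, and fix a set $A$ of $a$ indices.
\begin{enumerate}[label=(\alph*)]
\item There are at least $(\mu/k!)^s(ks)!\,\tau^ae^{-O(h)}$ different $(a,s)$-cores on $A$.
\item A uniformly random $(a,s)$-core on $A$ contains a given set of $j$ long hyperplanes with probability at most $e^{O(h)}(C/n^\ell)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_k$. Consider the $s\times k$ arrays with entries in $A$ in which each element of $A$ occurs at least twice. Call an array \emph{simple} if no row has a repeated entry. Each possible sequence of supports corresponds to $(k!)^s$ simple arrays and to $\mu^s$ cores.

(a) There are $(ks)!/\prod_vd_v!$ arrays in which each $v$ occurs $d_v$ times. We take $d_v=k-1$ for $ku$ fixed indices. On the other $a'=a-ku$ indices we allow any $d_v\ge2$ with sum $ka'$ and with sum of squares at most $C'n$. The total is then $ks$, as required.

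Let $Y_1,\dots,Y_{a'}$ be independent, with $\PP(Y_i=d)=\lambda^d/(d!f(\lambda))$ for $d\ge2$. They have mean $k$ by Lemma \ref{lem:constants}(a). The number of arrays just described is
\[
\frac{(ks)!\;\tau^{a'}}{(\ell!)^{ku}}\ \PP\Big(\sum Y_i=ka',\ \sum Y_i^2\le C'n\Big).
\]
By the local central limit theorem, the first condition has probability of order $n^{-1/2}$. By Chebyshev's inequality, the second fails with probability $O(1/n)$ if $C'$ is large. So we have at least $(ks)!\,\tau^ae^{-O(h)}$ arrays, each with $\sum_vd_v^2=O(n)$.

For each such choice of $(d_v)$, the average number of pairs of equal entries in a common row is
\[
s\binom k2\frac{\sum_vd_v(d_v-1)}{ks(ks-1)}=O(1).
\]
Hence at least half of our arrays have $O(1)$ such pairs. If $v$ is repeated in a row, swap one copy with an entry whose value does not occur in that row and whose own row does not contain $v$. This is possible because all $d_v$ are $O(\sqrt n)$, and it decreases the number of equal pairs. After $O(1)$ swaps the array is simple, and each simple array arises in $n^{O(1)}$ ways. This proves (a).

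(b) We may assume that $j\le s$ and that the $j$ supports lie in $A$. Let their union have $v\le kj$ elements. There are at most $(s\,k!)^j$ ways to write the supports into $j$ different rows. The number of ways to fill the other rows is at most
\[
(ks-kj)!\,[z^{ks-kj}]\,e^{vz}f(z)^{a-v}\le(ks-kj)!\,\lambda^{kj-ks}\,2^{kj}f(\lambda)^a.
\]
Now use $f(\lambda)^a\lambda^{-ks}=\tau^a\lambda^{ku}$ and $(ks-kj)!\le(ks)!\,(e/(ks))^{kj}$, and divide by the number of simple arrays found in (a). Since $s\ge n/2$, this gives (b).
\end{proof}

\subsection*{From independent sets to closed sets}

\begin{definition}
A set $S$ of long hyperplanes is \emph{dense} if $|S|\ge2$ and at most $k$ indices lie in exactly one of its supports.
\end{definition}

Suppose $I$ is an independent set of long hyperplanes, and $H\in\cA_n\setminus I$ contains $\bigcap I$. Then the equation of $H$ is a unique linear combination of the equations of $I$. Let $S_H\subseteq I$ be the set of hyperplanes that occur in it. An index in exactly one support of $S_H$ cannot cancel, and so lies in the support of $H$. Thus $S_H$ is dense.

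\begin{lemma}\label{lem:indep}
There are constants $\eta,C_1>0$ such that, in Setup \ref{setup:lower}, there are at least $\Lambda_nn^{-\ell u}e^{-O(h)}$ independent sets $I$ of $n-u$ long hyperplanes with the following property.
\begin{enumerate}
\item[$(*)$] Any pairwise disjoint dense subsets of $I$, each of size at most $\eta n$, have total size at most $C_1h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a partition $[n]=A\sqcup B$ with $|A|=a$. Choose a uniformly random $(a,s)$-core on $A$. Independently, for each $v\in B$, choose $H_v$ uniformly among the $\Delta_n$ long hyperplanes whose support contains $v$. Let $I$ be the set of all chosen hyperplanes.

Draw an arc from $v\in B$ to every other index in the support of $H_v$. A given arc is present with probability $\ell/(n-1)$. By Lemma \ref{lem:constants}(b) and the choice of $\epsilon_0$, we have $\ell b/(n-1)\le4/5$. So the expected number of directed cycles is at most
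\[
\sum_{j\ge2}\frac{(4/5)^j}{j}=\log5-\frac45<\frac9{10}.
\]
Hence, with probability at least $1/20$, the graph is acyclic and the core has independent normals. In this case the normals of the $H_v$ form a triangular matrix with nonzero diagonal on the columns $B$, where the normals of the core vanish. So $I$ is independent and has size $s+b=n-u$.

We next bound the probability that $(*)$ fails. A given set of $j$ hyperplanes occurs among the $H_v$ with probability at most $(k/\Delta_n)^j$. We combine this with Lemma \ref{lem:cores}(b) and sum over the ways to split a set in two. This gives, for every set $S$ of long hyperplanes,
\begin{equation}\label{equ:spread}
\PP(S\subseteq I)\le e^{O(h)}p^{|S|},\qquad\text{where } p=C'/n^\ell.
\end{equation}
The supports of a dense set of size $j$ cover at most $v_j=\lfloor k(j+1)/2\rfloor$ indices, and $j\le v_j\le kj$. For $j\le n/k$ it follows that
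\[
\sum_{S\text{ dense},\,|S|=j}(2p)^j\le\binom n{v_j}\binom{\mu v_j^k}{j}(2p)^j\le C_2^{\,j}\Big(\frac jn\Big)^{\ell j-v_j}.
\]
Because $k\ge3$, the integer $\ell j-v_j$ is at least $(j-3)/2$. It is therefore nonnegative for $j\ge2$, and at least $j/4$ for $j\ge6$. Choose $\eta\le1/k$ with $C_2\eta^{1/4}\le1/2$. Then the sum $\sigma$ of $(2p)^{|S|}$ over all dense sets of size at most $\eta n$ is $O(1)$. We apply \eqref{equ:spread} to the union of each family that could violate $(*)$, and find that $(*)$ fails with probability at most
\[
e^{O(h)}\,2^{-C_1h}\prod_{S\text{ dense},\,|S|\le\eta n}\big(1+(2p)^{|S|}\big)\le e^{O(h)}\,2^{-C_1h}e^{\sigma}.
\]
This is less than $1/40$ if $C_1$ is large. So at least $1/40$ of all choices have an acyclic graph, an independent core, and property $(*)$.

For these choices, the set $I$ determines $A$, the map $v\mapsto H_v$, and the core up to order. Indeed, by acyclicity, every subset of $I$ containing some $H_v$ has an index in exactly one of its supports. So the core is the largest subset with no such index, and it determines $A$. Two different assignments $v\mapsto H_v$ of the remaining hyperplanes would produce a directed cycle. By Lemma \ref{lem:cores}(a), the number of sets $I$ is therefore at least
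\[
\binom na\Big(\frac{\mu}{k!}\Big)^s\frac{(ks)!}{s!}\,\tau^a\,\Delta_n^b\,e^{-O(h)}=\delta_n^n\,Q(a)\,n^{-\ell u}\,e^{-O(h)}.
\]
Finally $|b/n-\beta|\le h/n$, so $Q(a)=\gamma^ne^{O(h)}$ by \eqref{equ:stirling} and Lemma \ref{lem:constants}(c).
\end{proof}

We now reach the key step.

\begin{proposition}\label{prop:closed}
In Setup \ref{setup:lower}, there is an integer $g$ with $h\le g=O(h)$ such that $\cA_n$ has at least
\[
\Lambda_n\,n^{-\ell g}\,e^{-O(h\log(n/h))}
\]
closed sets consisting of $n-g$ long hyperplanes.
\end{proposition}

\begin{proof}
Let $I$ be as in Lemma \ref{lem:indep}. Remove a maximal family of pairwise disjoint dense subsets of size at most $\eta n$, and call the rest $I'$. We have removed at most $C_1h$ hyperplanes, and every dense subset of $I'$ has more than $\eta n$ elements.

Consider the sets $S_H\subseteq I'$, for the hyperplanes $H\notin I'$ that contain $\bigcap I'$. There are $O(n^k)$ of them, and each has more than $\eta|I'|$ elements. Given any collection of these sets, some element of $I'$ lies in at least an $\eta$-fraction of them. Choosing such elements greedily, we find $O(\log n)$ elements that together meet every $S_H$. Remove these as well. Every subset $J$ of what is left is closed: a hyperplane $H\notin J$ containing $\bigcap J$ cannot lie in $I'$, by independence, and would therefore satisfy $S_H\subseteq J$.

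Let $g=\lceil C_3h\rceil$ with $C_3\ge2$ large; then $g\le n/2$ if $\epsilon_0$ is small. We have shown that each $I$ contains a closed set of size $n-g$. Since $g-u\ge h$, a set of this size lies in at most
\[
\binom{|\cA_n|}{g-u}\le\Big(\frac{e|\cA_n|}{h}\Big)^{g-u}=n^{\ell(g-u)}e^{O(h\log(n/h))}
\]
of the sets $I$. The result follows from Lemma \ref{lem:indep}.
\end{proof}

\begin{remark}
For the Braid arrangement every path with at least two edges is dense, and the closed sets are just the matchings. This is where the argument breaks down in width $2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is in Theorem \ref{thm:upper}. In Setup \ref{setup:lower}, Propositions \ref{prop:fromclosed} and \ref{prop:closed} give
\[
r(\cA_n)\ge\Lambda_n\Big(\frac gn\Big)^{\ell g}\binom ng^{-1}e^{-O(h\log(n/h))}=\Lambda_n\,e^{-O(h\log(n/h))}.
\]
By Corollary \ref{cor:good}, we may take $h=\epsilon n$ for any fixed $\epsilon\le\epsilon_0$. The implicit constant does not depend on $\epsilon$, so $r(\cA_n)\ge\Lambda_ne^{-o(n)}$. For an odd family we may take $h=\log n$, which gives the error $O(\log^2n)$.
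\end{proof}

\begin{remark}\label{rem:model}
In \S\ref{sec:upper} we showed that $r(\cA_n)=O(M_n/n!)$ and $M_n/n!\le n^{O(1)}\Lambda_n$. So $M_n/n!$ satisfies the estimates of Theorem \ref{thm:main} too. In particular, up to a factor $e^{O(\log^2n)}$, the number $r(\cG_n)$ is $3^n/n!$ times the number of sequences of $n$ four-element subsets of $[n]$ that have distinct representatives.
\end{remark}

\section{The Golomb fan and Freiman isomorphism}\label{sec:golomb}

In this section $\cA_n=\cG_n$. Then $\delta_n=n^3/2$ and $\Lambda_n=(cn^3)^n$. By Corollary \ref{cor:good} and Proposition \ref{prop:closed}, there are an integer $g=g(n)=O(\log n)$ and a collection $\mathcal J_n$ of closed sets, each consisting of $n-g$ long hyperplanes, with
\begin{equation}\label{equ:Jn}
|\mathcal J_n|\ge\Lambda_n\,e^{-O(\log^2n)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:golomb}]
The estimate for $r(\cG_n)$ is a case of Theorem \ref{thm:main}. The $t$-dimensional faces of $Z_n$ correspond to the faces of $\cG_n$ of codimension $t$. Their number is at most $\binom ntr(\cG_n)$ by Lemma \ref{lem:basic}(b). For the lower bound we consider two cases.

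Suppose $t\le n-g$. Intersect $\cG_n$ with a generic affine subspace $E$ of dimension $n-g$, and choose a generic linear functional on $E$. Each $J\in\mathcal J_n$ gives a point of $E$ that lies on exactly the $n-g$ hyperplanes of $J$. The functional increases along $n-g$ of the edges at this point. Any $n-g-t$ of these edges determine a face of codimension $t$ in $E$, on whose closure the functional has this point as its unique minimum. All these faces are different, and they are the traces of different faces of $\cG_n$ of codimension $t$. So there are at least
\[
|\mathcal J_n|\binom{n-g}{t}\ge|\mathcal J_n|\binom nt n^{-g}
\]
such faces, which is enough by \eqref{equ:Jn}.

Suppose $n-g<t\le n-2$. Then $\binom nt\le n^g$, so it suffices to find $\Lambda_ne^{-O(\log^3n)}$ flats of codimension $t$. Let $n'=n-\lceil C\log^2n\rceil$ with $C$ large, and let $J\in\mathcal J_{n'}$. The flat $\bigcap J\subseteq\RR^{n'}$ is parametrized by $O(\log n)$ of the coordinates. Give these independent uniform values in $[n^4]$. Each of the fewer than $n^4$ hyperplanes outside $J$ contains the resulting point with probability at most $n^{-4}$. So some choice gives a point $\xx$ on none of them.

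Append to $\xx$ two coordinates with values $0$ and $1$. Each parameter of $\xx$ can be reached from $1$ in $O(\log n)$ steps of the form $y\mapsto2y$ or $y\mapsto y+1$. Append the results of all these steps, and then append zeros until there are $t+2$ coordinates. There is room for this if $C$ is large. A step with result $z$ is recorded by one of the equations $y+y=z+0$ and $y+1=z+0$ among the coordinates, and equal coordinates are recorded by equations $x_i=x_j$. So on the smallest flat $F$ of $\cG_{t+2}$ through the new point, the first two appended coordinates determine all the others. As $F$ contains this point and $(1,\dots,1)$, it has dimension $2$.

Thus $F\times\RR^{n-t-2}$ is a flat of $\cG_n$ of codimension $t$. The hyperplanes that contain it and are supported in $[n']$ are exactly those of $J$. We have found $|\mathcal J_{n'}|\ge\Lambda_ne^{-O(\log^3n)}$ different flats.
\end{proof}

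\begin{proof}[Proof of Theorem \ref{thm:freiman}]
Let $T(n)$ be the number of Freiman isomorphism classes, and $T^<(n)$ the number of classes under increasing isomorphisms. Clearly $T(n)\le T^<(n)$. If $\xx$ and $\xx'$ are integer points with distinct coordinates, then $x_i\mapsto x_i'$ is a Freiman isomorphism exactly when they lie on the same hyperplanes of $\cG_n$.

For $J\in\mathcal J_n$, the rational subspace $\bigcap J$ contains an integer point on no hyperplane outside $J$. Its coordinates are distinct, since the hyperplanes of $J$ are long. The class of its set of coordinates determines $J$ up to a permutation of $[n]$. Hence $T(n)\ge|\mathcal J_n|/n!$.

Now take one set from each class counted by $T^<(n)$, and list its elements in all $n!$ orders. To each resulting point assign the smallest flat of $\cG_n$ and the open Braid chamber that contain it. This assignment is injective. A flat of dimension $j$ is the intersection of an independent set of size $n-j$. Applying Lemma \ref{lem:basic}(a) inside the flat, we see that it meets at most $(j+1)n^{2j}/j!$ open Braid chambers. Since $n/\Delta_n=O(n^{-2})$, Theorem \ref{thm:upper} gives
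\[
n!\,T^<(n)\le n^{O(1)}\Lambda_n\sum_{j\ge0}\frac{(j+1)\,C^j}{j!}=n^{O(1)}\Lambda_n.
\]
The theorem follows from \eqref{equ:Jn} and Stirling's formula.
\end{proof}

\section{Questions}\label{sec:questions}

Our results suggest several further problems.

\begin{enumerate}[leftmargin=*]
\item Is $r(\cG_n)$ asymptotic to $\kappa\,n^{\theta}(cn^3)^n$ for some constants $\kappa$ and $\theta$? Our upper bound has only a polynomial correction. The larger error comes from the $O(\log n)$ hyperplanes given up in \S\ref{sec:lower}.
\item Does the error term $O(\log^2n)$ in Theorem \ref{thm:main} hold for families that are not odd?
\item Can the model of Remark \ref{rem:model} be refined to an exact combinatorial description of the regions of $\cG_n$?
\item Is there an analogue of Theorem \ref{thm:main} for several sorts of variables? The first case is $x_i+y_j=x_k+y_l$, whose regions count the realizable rectangular tableaux of \cite{ABBGKM}.
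\end{enumerate}

\appendix
\section{The constants}\label{apd:constants}

\begin{proof}[Proof of Lemma \ref{lem:constants}]
(a) The function $\lambda f'(\lambda)/f(\lambda)=\lambda+\lambda^2/f(\lambda)$ is the mean of a Poisson variable with parameter $\lambda$, conditioned to be at least $2$. It increases strictly from $2$ to $\infty$. So $f(\lambda)/\lambda^k$ has a unique minimum, at the point where this mean is $k$. For $\lambda\ge2$ we have $f(\lambda)/\lambda^2\ge f(2)/4>1$. Hence the mean at $\lambda=\ell$ is less than $k$, and $\lambda_k>\ell\ge2$. The function $e^{-\lambda}f(\lambda)$ is increasing, and it exceeds $1/2$ at $\lambda=2$.

(b) Let $\rho(y)=k^\ell\tau\,y(1-y)^{\ell-1}$. This function vanishes at $0$ and is strictly increasing on $[0,1/\ell]$, and $\beta$ is the first point where it equals $1$. So it suffices to show that $\rho(y_0)>1$ for $y_0=4/(5\ell)$.

If $k=3$, then $\lambda_3>2$ and the inequality of arithmetic and geometric means give
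\[
\tau\ge\frac1{2\lambda_3}+\frac16+\frac{\lambda_3}{24}+\frac{\lambda_3^2}{120}\ge\frac2{\sqrt{48}}+\frac16+\frac1{30}>0.48.
\]
Thus $\rho(y_0)=2.16\,\tau>1$. If $k\ge4$, then $\lambda_k>3$, so $e^{-\lambda_k}f(\lambda_k)\ge1-4e^{-3}>4/5$. Since $e^\lambda/\lambda^k\ge(e/k)^k$ for all $\lambda>0$, we get $k^\ell\tau\ge4e^k/(5k)$. Also $(1-y_0)^{\ell-1}\ge e^{-4/5}$, because $\log(1-y)\ge-y/(1-y)$. Therefore
\[
\rho(y_0)\ge\frac{16\,e^{k-4/5}}{25\,k(k-1)}.
\]
The right-hand side exceeds $1.3$ for $k=4$, and it increases with $k$.

(c) We have $\varphi'(y)=-\log\rho(y)$. This is positive on $(0,\beta)$ and negative on $(\beta,1/\ell]$. Finally,
\[
\varphi(\beta)=(1-\beta)\log\rho(\beta)-\log\beta-\ell(1-\beta)=\log\gamma.\qedhere
\]
\end{proof}

\end{document}
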